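# A Conditional Lower Bound for Bisimilarity beyond Partition Refinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a transition system with $n$ states and $m$ transitions, bisimilarity can be decided, and inequivalence explained by a modal formula, in time $O((m+n)\log n)$. The logarithmic factor is known to be necessary for partition refinement. We give a reduction that constrains all algorithms: one bisimilarity query on a system of size $O(m)$ can simulate $\log m$ clock cycles of any circuit with $m$ wires and at most $m^{1-\delta}$ gates of unbounded fan-in. Modal model checking, acceptance by nondeterministic automata and the simulation of Boolean networks can likewise be compressed by a logarithmic factor into a single bisimilarity query. Hence, any asymptotic improvement on the Paige–Tarjan algorithm also improves the textbook algorithms for all these problems, on instances of polynomial average degree. Under the hypothesis that this is impossible for at least one of them, the Paige–Tarjan bound is optimal among all randomized word RAM algorithms. The result extends to every set functor that contains the finite powerset functor. For systems weighted in $\mathbb Z_p$, we obtain an analogue with a doubly logarithmic factor.

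## 1. Introduction

The algorithm of Paige and Tarjan [PT87] computes bisimilarity on a transition system with $n$ states and $m$ transitions in time $O((m+n)\log n)$. The same bound has since been reached for branching bisimilarity [JGKW20], for probabilistic automata [GRV18], and generically for coalgebras of many set functors [WDMS20]. Wißmann, Milius and Schröder [WMS22] show that it also suffices for computing modal formulae that characterize all equivalence classes. These algorithms inherit their logarithmic factor from Hopcroft's rule of processing the smaller half [Hop71], and it is a long-standing question whether the factor can be avoided.

Berkholz, Bonsma and Grohe [BBG17] and Groote, Martens and de Vink [GMV23] prove that it cannot be avoided by partition refinement. Their models charge an algorithm for the transitions inspected or the states moved while blocks are split. They do not cover, for instance, hashing, sampling or word-level parallelism. The restriction matters: on deterministic systems with one action, partition refinement needs time $\Omega(n\log n)$, whereas a different method runs in linear time [PTB85, GMV23].

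In the present work, we show that the logarithmic factor reflects computational power of the bisimilarity problem itself.

**Theorem 1.1.** *Fix $\delta>0$ and $k\ge1$, and consider the following problems.*

1. *Decide whether a state of a Kripke structure with $n$ states and $m$ transitions satisfies a modal formula of dag size $\ell$.*
2. *Decide whether a nondeterministic automaton with $n$ states and $m$ transitions, over a fixed alphabet, accepts a word of length $\ell$.*
3. *Find the value of a variable after $\ell$ synchronous steps of a Boolean network with $n$ variables, whose update rules are $k$-DNFs with $m$ terms in total.*
4. *Find the value of a gate after $\ell$ clock cycles of a sequential circuit with $n$ nodes, whose AND and OR gates have total fan-in $m$.*

*For $m\ge n^{1+\delta}$ and $\log n\le\ell\le n^{O(1)}$, each of them reduces, in randomized time $O(\ell m/\log n)$ and with error probability $O(1/n)$, to bisimilarity of two states in an unlabelled transition system of size $O(\ell m/\log n)$.*

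The textbook algorithms for these problems take time $O(\ell m)$, and so does the reduction followed by the Paige–Tarjan algorithm. An algorithm deciding bisimilarity on systems of size $s$ in time $o(s\log s)$ would therefore solve all four problems in time $o(\ell m)$. We know of no such bound for any of them in the critical case where $\ell=\Theta(\log n)$ and $m\le n^{2-\delta}$. To our knowledge, this is the first evidence for the optimality of the Paige–Tarjan bound that does not restrict the algorithm.

The reduction is unconditional, but the resulting lower bound is not. It rests on a hypothesis that we introduce here (Hypothesis 5.4) and that is not known to follow from the usual conjectures of fine-grained complexity. Our results also do not cover deterministic automata, Markov chains or colour refinement.

The idea of the proof is that the bisimilarity class of a state can record logarithmically many bits, which are determined one after another. We use it to record the values that an input of a Boolean operator takes in successive calls. One copy of the operator, laid out as transitions, then serves logarithmically many calls. The difficulty is that bisimilarity propagates too much information. A state representing an output learns the histories of all its inputs, and its class is then too complicated to be read. We hide almost all of this information behind additional successors, and use sampling to ensure that the visible remainder is small.

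### Related Work

Bisimilarity is P-complete [BGS92]. The hardness proof evaluates a circuit once, with one gadget per gate, and so says nothing about superlinear run time. Our treatment of ordinary gates follows this tradition. The conjunction gadget is the parity gadget of Cai, Fürer and Immerman [CFI92], used as a gate as by Grohe [Gro99] and in [BBG17]. Hiding a successor among equivalent ones is related to the technique of defender's forcing [JS08], and sampling at geometrically increasing rates goes back to Valiant and Vazirani [VV86]. What is new is the reuse of the same transitions in a logarithmic number of adaptive evaluations. This reuse needs cycles, since bisimilarity on acyclic systems is computable in linear time [DPP04].

Groote and Martens [GM24] derive a quadratic lower bound for *simulation* from the strong exponential time hypothesis. Hypotheses on online matrix–vector multiplication [HKNS15] and on NFA acceptance [BGKL24] concern problems close to ours, but only exclude polynomial savings, so they give no bound at the scale of one logarithm. For dense matrices, matrix–vector products can be accelerated after preprocessing or in an amortized sense [Wil07, LW17]. Graph compression [FM95] reduces the number of edges to $O(m\log(n^2/m)/\log n)$, which saves nothing asymptotically if $m\le n^{2-\delta}$.

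## 2. Preliminaries

Logarithms are binary. Run times refer to the word RAM with words of logarithmic length and access to random words.

### 2.1. Coalgebra

A *coalgebra* for a set functor $F$ is a map $c\colon C\to FC$. Finite *transition systems* are the finite coalgebras for the finite powerset functor $\mathcal P_f$. The *size* of a system is its number of states plus its number of transitions.

For an equivalence relation $\equiv$ on $C$ with quotient map $e$, let $\equiv^+$ be the kernel of $Fe\cdot c$. In a transition system, $x\equiv^+y$ means that the successors of $x$ and of $y$ meet the same $\equiv$-classes. The operation $(-)^+$ is monotone. *Behavioural equivalence* $\sim$ is the largest equivalence relation with ${\equiv}\subseteq{\equiv^+}$, and it satisfies ${\sim}={\sim^+}$. On transition systems, it is bisimilarity.

We call $\equiv$ *closed* if ${\equiv^+}\subseteq{\equiv}$. In particular, $\sim$ is closed. We need the following form of coinduction up to congruence (cf. [San98]).

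**Lemma 2.1.** *Let $E\subseteq C\times C$. If $E\subseteq{\equiv^+}$ for every closed equivalence relation $\equiv$ containing $E$, then $E\subseteq{\sim}$.*

*Proof.* By monotonicity, intersections of closed equivalence relations are closed. Let $\equiv$ be the least one containing $E$. Then $\equiv^+$ contains $E$ by assumption, and it is closed because ${\equiv^+}\subseteq{\equiv}$ implies ${\equiv^{++}}\subseteq{\equiv^+}$. Minimality gives ${\equiv}\subseteq{\equiv^+}$, so $E\subseteq{\equiv}\subseteq{\sim}$. ∎

### 2.2. Circuits with Shared Layers

The problems in Theorem 1.1 all apply a large operator repeatedly to short vectors. We treat them in a common format.

**Definition 2.2.** A *layer* of width $k$ consists of a nonempty set of *positions* and a nonempty list of *rows*. A row is a set of *terms*, and a term is a $k$-tuple of positions. Given Boolean values for the positions, a term is *true* if all its components have value 1, and a row has value 1 iff it contains a true term. The *size* of a layer is the total number of terms in its rows.

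A *circuit* of width $k$ is a sequence of instructions, each defining new *wires* from earlier ones. An instruction is a Boolean constant, a negation, a binary conjunction or disjunction, or a *call* to a layer of width $k$. A call supplies one earlier wire for every position, and defines one new wire for every row. We write

- $N$ for the number of wires plus the total number of arguments of calls;
- $M$ for the total size of the layers that are called, counting each layer once;
- $W$ for the total size of these layers, counting each layer once per call.

Circuits have no free inputs, so every wire has a definite value. The width $k$ is always a constant. A circuit is described by $O(N+M)$ words and can be evaluated directly in time $O(N+W)$. A row has at most $N^k$ terms, so $W\le N^{k+1}$.

**Example 2.3.** For every fixed $\eta>0$, each problem in Theorem 1.1 translates in time $O(N+M)$ into finding the value of a wire in a circuit with
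$$M=m,\qquad W=\ell m,\qquad n\le N=O(\ell\, n^{1+\eta}).$$

1. Take a wire for every state and subformula. The operator $\Diamond$ is a layer of width 1 in which the row of a state lists its successors. Add idle calls until there are exactly $\ell$.

2. Take a position for every pair $(x,a)$ of a state and a letter. The row of $y$ lists the pairs with $x\xrightarrow{a}y$. In each step, position $(x,a)$ receives 1 iff $x$ is currently reachable and $a$ is the current letter.

3. Take a position for every literal and a row for every update rule. Short terms are extended by repeating a literal.

4. By De Morgan's laws, assume that all gates are NOT or OR gates. Number the nodes $0,1,\dots$ in topological order, starting with inputs and registers. Put $B=\lceil n^\eta\rceil$, and call the intervals $[uB^i,(u+1)B^i)$ *aligned*. The base-$B$ expansion of $v$ partitions $\{0,\dots,v-1\}$ into $O(B)$ aligned intervals.

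   For every aligned interval $I$ that occurs in this way for some OR gate, take a layer of width 1 with positions $I$. It has one row for each OR gate $v$ whose partition contains $I$, listing the predecessors of $v$ in $I$. In each cycle, call this layer as soon as the last node of $I$ has been evaluated. Then $v$ is a disjunction of $O(B)$ wires. Every node is a position of $O(1)$ layers, and every input of an OR gate contributes exactly one term.

## 3. Evaluating Circuits by Bisimilarity

We first translate circuits that satisfy a promise, called tameness. The promise is removed in Section 4.

We build transition systems state by state. The expression $[x_1,\dots,x_r]$ creates a state with successors $x_1,\dots,x_r$. Tuples are encoded in Kuratowski's way:
$$\langle x\rangle=x,\qquad \langle x,y\rangle=[[x],[x,y]],\qquad \langle x_1,\dots,x_r\rangle=\langle x_1,\langle x_2,\dots,x_r\rangle\rangle .$$
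We use two facts.

**(F1)** If $\equiv$ is closed, then two states whose successors meet the same $\equiv$-classes are $\equiv$-equivalent. In particular, tuples with equivalent components are equivalent.

**(F2)** Bisimilar tuples of the same length have bisimilar components. Indeed, by ${\sim}={\sim^+}$, the relation $\langle x,y\rangle\sim\langle x',y'\rangle$ implies that the set-theoretic Kuratowski pairs of the corresponding classes are equal.

### 3.1. Signals

A *signal* is an ordered pair $P=(p_0,p_1)$ of states. It *fires* if $p_0\not\sim p_1$. It is *quiet* for an equivalence relation $\equiv$ if $p_0\equiv p_1$. We put $\overline P=(p_1,p_0)$ and extend $\equiv$ to signals componentwise. For signals $P$ and $Q=(q_0,q_1)$, define
$$
\begin{aligned}
P\vee Q&=\big(\langle p_0,q_0\rangle,\ \langle p_1,q_1\rangle\big),\\
P\wedge Q&=\big([\langle p_0,q_0\rangle,\langle p_1,q_1\rangle],\ [\langle p_0,q_1\rangle,\langle p_1,q_0\rangle]\big).
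\end{aligned}
$$
Each operation creates $O(1)$ states and transitions.

**Lemma 3.1.** *Let $\equiv$ be closed.*

1. *$P\vee Q$ is quiet if both $P$ and $Q$ are, and $P\wedge Q$ is quiet if one of them is.*
2. *$P\vee Q$ fires if one of $P$ and $Q$ does, and $P\wedge Q$ fires if both do.*
3. *If $P'\equiv P$, then $P'\wedge Q\equiv P\wedge Q$. If $P'\equiv\overline P$, then $P'\wedge Q\equiv\overline{P\wedge Q}$. The same holds in the second argument.*

*Proof.* The claims on $\vee$ are immediate from (F1) and (F2). Component $b$ of $P\wedge Q$ has as successors the pairs $\langle p_i,q_j\rangle$ with $i+j=b$ modulo 2. Exchanging $p_0$ with $p_1$, or $q_0$ with $q_1$, therefore exchanges the two components. Together with (F1), this proves (3) and the rest of (1). If both signals fire, the four pairs are pairwise non-bisimilar by (F2), so $P\wedge Q$ fires. ∎

Every wire $w$ is represented by two signals $\mathsf T_w$ and $\mathsf F_w$. If $w$ has value 1, we call $\mathsf T_w$ *right* and $\mathsf F_w$ *wrong*; if it has value 0, the names are exchanged. These names serve only in the analysis, since the construction does not know the values. We shall arrange that precisely the right signals fire. An equivalence relation is *consistent* if it is closed and all wrong signals are quiet for it.

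### 3.2. A Common Code for Many Wires

Different wires express their values through different classes. To share transitions, we need states that depend on the value of a wire but not on which wire it is.

**Lemma 3.2.** *Given wires $w_1,\dots,w_V$, with values $b_1,\dots,b_V$, one can construct states $r_0,r_1,z_1,\dots,z_V$ from their signals in time $O(V\log 2V)$, without knowing the values, such that*

1. *$z_i\equiv r_{b_i}$ for all $i$ and every consistent $\equiv$;*
2. *if the right signals of $w_1,\dots,w_V$ fire, then $r_0\not\sim r_1$.*

*Proof.* Write $\mathsf F_{w_i}=(f_0,f_1)$ and $\mathsf T_{w_i}=(t_0,t_1)$, and put
$$
\begin{aligned}
A_i&=\mathsf F_{w_i}\vee\mathsf T_{w_i}=(\langle f_0,t_0\rangle,\langle f_1,t_1\rangle),\\
B_i&=\mathsf F_{w_i}\vee\overline{\mathsf T_{w_i}}=(\langle f_0,t_1\rangle,\langle f_1,t_0\rangle).
\end{aligned}
$$
Let $\equiv$ be consistent. If $b_i=0$, then $t_0\equiv t_1$ and hence $B_i\equiv A_i$. If $b_i=1$, then $f_0\equiv f_1$ and hence $B_i\equiv\overline{A_i}$.

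Let $(r_0,r_1)$ be the conjunction of $A_1,\dots,A_V$, formed along a balanced binary tree. Let $Z_i$ be the same conjunction with $B_i$ in place of $A_i$, and let $z_i$ be its first component. Only the $O(\log 2V)$ conjunctions on the path from leaf $i$ to the root are built anew for $Z_i$. Applying Lemma 3.1(3) along this path gives $Z_i\equiv(r_0,r_1)$ if $b_i=0$, and $Z_i\equiv(r_1,r_0)$ if $b_i=1$. This proves (1).

Under the assumption of (2), all $A_i$ fire, and so does their conjunction. ∎

### 3.3. Tame Circuits

**Definition 3.3.** Consider a layer of width $k$ that is called $L$ times. A *history* is a Boolean $k\times L$ matrix. It is *true at* $j$ if its $j$-th column consists of ones. The history $h(t)$ of a term $t$ has as its $j$-th column the values of the components of $t$ in the $j$-th call.

The *profile* of a row $g$ is the set $\Pi(g)=\{h(t)\mid t\in g\}$. A set of histories is *true at* $j$ if one of its members is. Thus, $g$ has value 1 in call $j$ iff $\Pi(g)$ is true at $j$.

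For $J\subseteq\{1,\dots,L\}$, let $U_J$ be the set of all histories that are not true at any $j\in J$. A set of histories is *$\kappa$-tame* if it has the form $U_J\cup H$ with $|H|\le\kappa$. A circuit is $\kappa$-tame if the profiles of all its rows are.

There are $2^{2^{kL}}$ sets of histories, but at most $2^L(2^{kL}+1)^\kappa$ of them are $\kappa$-tame. For small logarithmic $L$, we can afford a reference state for each tame set.

**Construction 3.4.** Fix $\kappa$, and let a circuit be given. First create four states for every wire $w$, forming $\mathsf T_w$ and $\mathsf F_w$. Each of these signals $(x_0,x_1)$ is later given one *source* $(p_0,p_1)$. This means that we add the transitions $x_0\to p_0$ and $x_1\to p_1$, and no other transitions leave $x_0$ or $x_1$.

For the ordinary instructions, the sources are as follows, where $[\,]$ is a state without successors.

| instruction | source of $\mathsf T_w$ | source of $\mathsf F_w$ |
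|---|---|---|
| $w=1$ | $([\,],[[\,]])$ | $([\,],[\,])$ |
| $w=0$ | $([\,],[\,])$ | $([\,],[[\,]])$ |
| $w=\neg u$ | $\mathsf F_u$ | $\mathsf T_u$ |
| $w=u\wedge v$ | $\mathsf T_u\wedge\mathsf T_v$ | $\mathsf F_u\vee\mathsf F_v$ |
| $w=u\vee v$ | $\mathsf T_u\vee\mathsf T_v$ | $\mathsf F_u\wedge\mathsf F_v$ |

For every layer, called $L$ times, do the following.

**(C1)** For each call $j$, apply Lemma 3.2 to its arguments. This yields states $r_{j,0}$, $r_{j,1}$, and a state $z_{j,i}$ for every position $i$.

**(C2)** For every position $i$, term $t=(i_1,\dots,i_k)$ and row $g$, put
$$v_i=\langle z_{1,i},\dots,z_{L,i}\rangle,\qquad x_t=\langle v_{i_1},\dots,v_{i_k}\rangle,\qquad d_g=[\,x_t\mid t\in g\,].$$

**(C3)** For every history $h=(h_{a,j})$ and every $\kappa$-tame set $\Pi$, put
$$\rho_h=\big\langle\,\langle r_{1,h_{a,1}},\dots,r_{L,h_{a,L}}\rangle\,\big\rangle_{a=1,\dots,k},\qquad D_\Pi=[\,\rho_h\mid h\in\Pi\,].$$

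**(C4)** Let $w$ be the wire defined by row $g$ in call $j$. The sources of $\mathsf T_w$ and $\mathsf F_w$ are, respectively,
$$\bigwedge_{\Pi\text{ not true at }j}(d_g,D_\Pi)\qquad\text{and}\qquad\bigwedge_{\Pi\text{ true at }j}(d_g,D_\Pi),$$
where $\Pi$ ranges over the $\kappa$-tame sets. Both conjunctions are nonempty, as witnessed by $U_{\{j\}}$ and $U_\emptyset$.

The terms occur only in (C2), once for all calls. The resulting system has cycles, because $d_g$ refers to the arguments of all calls, including those that depend on $d_g$. The following proof therefore combines coinduction with induction.

**Theorem 3.5.** *For fixed $k$ and $\kappa$, there is a constant $\beta$ with the following property. If no layer is called more than $L$ times, then Construction 3.4 takes time*
$$O(M+N\log N+2^{\beta L}N).$$
*If the circuit is $\kappa$-tame, then $\mathsf T_w$ fires iff $w$ has value 1, for every wire $w$.*

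*Proof.* The ordinary instructions take time $O(N)$. Over all layers, (C1) takes time $O(N\log N)$ and (C2) takes time $O(N+M)$. Step (C3) takes time $2^{O(L)}$ per layer, enumerating tame sets by the pairs $(J,H)$; repetitions do no harm. Step (C4) takes time $2^{O(L)}$ per wire. There are at most $N$ layers and wires, which gives the time bound.

Now assume that the circuit is $\kappa$-tame. We proceed in three steps.

*(1) For every consistent $\equiv$ and every row $g$,*
$$d_g\equiv D_{\Pi(g)}.\tag{3.1}$$
The right-hand side exists by tameness. By Lemma 3.2(1), we have $z_{j,i}\equiv r_{j,b}$, where $b$ is the value of position $i$ in call $j$. By (F1), it follows that $x_t\equiv\rho_{h(t)}$ for every term $t$. Thus, the successors of $d_g$ and of $D_{\Pi(g)}$ meet the same classes, and (F1) yields (3.1).

*(2) No wrong signal fires.* Let $\equiv$ be any consistent relation. We claim that the source of every wrong signal is quiet for $\equiv$. For ordinary instructions, this follows from the table and Lemma 3.1(1).

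Let $w$ be defined by row $g$ in call $j$. Since $w$ has value 1 iff $\Pi(g)$ is true at $j$, the source of the wrong signal of $w$ has $(d_g,D_{\Pi(g)})$ among its conjuncts. This conjunct is quiet by (3.1), so the source is quiet.

Consequently, the two states of every wrong signal are related by $\equiv^+$. Lemma 2.1, applied to the set $E$ of wrong signals, shows that $E\subseteq{\sim}$. In particular, $\sim$ is consistent, and (3.1) holds for $\sim$.

*(3) Every right signal fires.* A signal fires if its source does. We use induction along the sequence of instructions. For ordinary instructions, the step follows from the table and Lemma 3.1(2).

Let $w$ be defined by row $g$ in call $j$. The arguments of this call are earlier wires, so the induction hypothesis and Lemma 3.2(2) give $r_{j,0}\not\sim r_{j,1}$. By (F2), $\rho_h\sim\rho_{h'}$ then implies that $h$ and $h'$ have the same $j$-th column. Hence, if $D_\Pi\sim D_{\Pi'}$, then $\Pi$ is true at $j$ iff $\Pi'$ is.

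For every conjunct $(d_g,D_\Pi)$ of the source of the right signal, exactly one of $\Pi$ and $\Pi(g)$ is true at $j$. Therefore $d_g\sim D_{\Pi(g)}\not\sim D_\Pi$. All conjuncts fire, and so does the source. ∎

## 4. Taming Circuits

We now make an arbitrary circuit tame. Each row is spread over many new rows. Each new row is padded with terms that realize all histories in $U_J$, where $J$ is the set of calls in which we use its value. An original term is then visible in the profile only if it is true in one of those calls. To keep such terms rare, we examine larger and larger random samples of a row, and stop at the first sample that contains a true term.

**Proposition 4.1.** *Fix $k$ and $0<\eta\le1$, and put $\Lambda=1+\lceil k/\eta\rceil$ and $\kappa=3+\lceil 2/\eta\rceil$. Suppose that no layer of a given circuit of width $k$ is called more than $L\le\log N$ times. In time $O(M+2^{k\Lambda L}N^{1+4\eta})$, one can compute a random circuit of width $k$, with parameters $N'$ and $M'$, such that*

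1. *every original wire has a designated new wire with the same value;*
2. *no layer is called more than $\Lambda L$ times;*
3. *$N'$ and $M'-M$ are in $O(2^{k\Lambda L}N^{1+4\eta})$;*
4. *the new circuit is $\kappa$-tame with probability $1-O(1/N)$.*

**Construction 4.2.** Let $q$ be the least power of two that is at least $N^\eta$. We keep the ordinary instructions and replace each layer separately. In what follows, $L$ is the number of calls to the layer at hand.

Independently for every row $g$ and term $t\in g$, choose a *level* in $\{1,\dots,\Lambda\}$ such that
$$\Pr[\text{the level of }t\text{ is at most }\lambda]=q^{\lambda-\Lambda}.$$
Independently of this, choose a uniformly random *bucket* in $\{1,\dots,q^4\}$. Both choices take constant time.

The new layer is called $\Lambda L$ times. Its calls, and the columns of its histories, are indexed by pairs $(j,\lambda)$ of an original call and a level. It keeps the original positions. For every original row $g$, level $\lambda$ and $k\times\Lambda L$ history $h$, it has a *padding term* $\pi_{g,\lambda,h}$ on $k$ fresh positions. Its rows are indexed by triples $(g,\lambda,b)$. Row $(g,\lambda,b)$ contains the terms of $g$ with level $\lambda$ and bucket $b$, together with the padding terms $\pi_{g,\lambda,h}$ for all $h$.

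We replace call $j$ by the calls $(j,1),\dots,(j,\Lambda)$, in this order. They are interleaved with the computation of control wires $a_{g,j,\lambda}$, starting from $a_{g,j,1}=1$. Call $(j,\lambda)$ has the following arguments.

- The original positions receive the same values as in the original call $j$.
- A padding term $\pi_{g,\lambda',h}$ receives column $(j,\lambda)$ of $h$, with one exception. If $\lambda'=\lambda$ and this column consists of ones, then all its $k$ positions receive $\neg a_{g,j,\lambda}$.

After this call, let $o_{g,j,\lambda}$ be the disjunction of the values of the rows $(g,\lambda,b)$ over all buckets $b$, and put
$$a_{g,j,\lambda+1}=a_{g,j,\lambda}\wedge\neg o_{g,j,\lambda}.$$
The wire defined by $g$ in the original call $j$ is replaced by $\neg a_{g,j,\Lambda+1}$.

*Proof of Proposition 4.1.* Claim (2) is clear. For (3), an original row gives rise to $\Lambda q^4$ new rows, each with at most $2^{k\Lambda L}$ padding terms. An original call with $V$ arguments and $R$ rows gives rise to $O(V+R(q^4+2^{k\Lambda L}))$ arguments and wires. Since $q\le2N^\eta$, this proves (3) and the time bound.

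For (1), we use induction along the original instructions. Consider a call $j$ whose arguments have the correct values. We claim that
$$a_{g,j,\lambda}=1\quad\text{iff}\quad\text{no term of }g\text{ of level below }\lambda\text{ is true in call }j.\tag{4.1}$$
This holds for $\lambda=1$. If $a_{g,j,\lambda}=0$, then also $a_{g,j,\lambda+1}=0$, as required. If $a_{g,j,\lambda}=1$, then all padding terms $\pi_{g,\lambda,h}$ are false in call $(j,\lambda)$. Thus $o_{g,j,\lambda}=1$ iff a term of $g$ of level $\lambda$ is true, which proves (4.1) for $\lambda+1$. The case $\lambda=\Lambda+1$ gives (1), whatever the random choices are.

For (4), we first determine the profiles. Put
$$J(g,\lambda)=\{(j,\lambda)\mid a_{g,j,\lambda}=1\}.$$
The history of $\pi_{g,\lambda,h}$ arises from $h$ by setting to zero those columns in $J(g,\lambda)$ that consist of ones. It lies in $U_{J(g,\lambda)}$, and it equals $h$ if $h\in U_{J(g,\lambda)}$. The padding terms therefore contribute precisely $U_{J(g,\lambda)}$ to the profile of $(g,\lambda,b)$.

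Say that $t\in g$ is *caught in call $j$* if it is true in that call and has least level among the true terms of $g$. By (4.1), a term of level $\lambda$ that is never caught has its history in $U_{J(g,\lambda)}$. Hence, the new circuit is $\kappa$-tame unless $\kappa+1$ caught terms of the same original row share a bucket.

Fix $g$ and $j$, and let $X$ be the set of terms of $g$ that are true in call $j$. This set is determined by the original circuit, so it does not depend on the random choices. If $|X|<q$, then fewer than $q$ terms are caught in call $j$.

Otherwise, let $Y_\lambda$ be the number of terms in $X$ of level at most $\lambda$. It is binomially distributed with mean $\mu_\lambda=|X|q^{\lambda-\Lambda}$. We have $\mu_1\le1$, because $|X|\le N^k\le q^{\Lambda-1}$, and $\mu_\Lambda\ge q$. So there is a level $\lambda$ with $q\le\mu_\lambda<q^2$. By the Chernoff bound,
$$1\le Y_\lambda\le2q^2$$
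holds except with probability at most $2e^{-q/3}$. When it holds, all terms caught in call $j$ have level at most $\lambda$, so there are at most $2q^2$ of them.

There are at most $N$ pairs $(g,j)$ in the whole circuit. For large $N$, it follows that every row has at most $2Lq^2\le q^3$ caught terms in total, except with probability $2Ne^{-q/3}=O(1/N)$.

Which terms are caught depends only on the levels. Fix levels for which the above bound holds. The buckets are still independent and uniform, so the probability that $\kappa+1$ caught terms of a given row share a bucket is at most
$$(q^3)^{\kappa+1}(q^4)^{-\kappa}=q^{3-\kappa}\le N^{-2}.$$
A union bound over the at most $N$ rows finishes the proof. ∎

## 5. Lower Bounds for Transition Systems

Combining the two constructions, we obtain the general form of our reduction.

**Theorem 5.1.** *Fix $k\ge1$ and $0<\varepsilon\le1$. Given a circuit of width $k$ and a wire $w$, one can construct in randomized time*
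$$O\!\left(M+\frac{W}{\log N}+N^{1+\varepsilon}\right)$$
*a transition system of at most this size and two states $x,y$ such that, with probability $1-O(1/N)$, we have $x\sim y$ iff $w$ has value 0.*

*Proof.* Take $\eta=\varepsilon/8$. Let $\Lambda$ and $\kappa$ be as in Proposition 4.1, and let $\beta$ be the constant of Theorem 3.5 for $k$ and $\kappa$. Put
$$L=\left\lfloor\frac{\varepsilon\log N}{4(k+\beta)\Lambda}\right\rfloor .$$
We may assume that $N$ is large enough for $L\ge1$. Replace every layer that is called $L'$ times by $\lceil L'/L\rceil$ copies, each called at most $L$ times. This leaves $N$ unchanged and increases $M$ by at most $W/L$.

Now apply Proposition 4.1 and then Construction 3.4, and let $(x,y)$ be the signal $\mathsf T_{w'}$ of the wire $w'$ designated for $w$. Theorem 3.5 gives correctness whenever the new circuit is tame. The total time is
$$O\big(M+W/L+2^{(k+\beta)\Lambda L}\,N^{1+\varepsilon/2}\log N\big).$$
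Since $2^{(k+\beta)\Lambda L}\le N^{\varepsilon/4}$, the claim follows. ∎

We are interested in circuits whose cost is dominated by repeated calls.

**Definition 5.2.** A circuit is *$\delta$-repetitive* if $W\ge N^{1+\delta}$ and $W\ge\delta M\log N$.

**Corollary 5.3.** *For fixed $k$ and $\delta>0$, evaluating a wire of a $\delta$-repetitive circuit of width $k$ reduces, in randomized time $O(W/\log W)$ and with error probability $O(1/N)$, to bisimilarity in a system of size $O(W/\log W)$.*

*Proof.* We have $\log W=\Theta(\log N)$, because $N\le W\le N^{k+1}$. For $\varepsilon=\min(1,\delta/2)$, all three summands in Theorem 5.1 are in $O(W/\log W)$. ∎

*Proof of Theorem 1.1.* Use Example 2.3 with $\eta=\delta/2$. Then $W/N=\Omega(n^{\delta/2})$ and $W/M=\ell\ge\log n$, while $N$ is polynomial in $n$. For large $n$, the circuits are thus $\delta'$-repetitive for a fixed $\delta'>0$. Moreover, $W=\ell m$ and $\log W=\Theta(\log n)$. Apply Corollary 5.3. ∎

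The weakest assumption from which our reduction yields a lower bound is that direct evaluation cannot be beaten on all repetitive circuits.

**Hypothesis 5.4.** There are $k\ge1$ and $\delta>0$ such that no algorithm with error probability at most $1/3$ evaluates a given wire of every $\delta$-repetitive circuit of width $k$ in time $o(W)$.

By the preceding proof, the hypothesis holds as soon as a single one of the four problems in Theorem 1.1, for a single choice of the constants, has no such algorithm with run time $o(\ell m)$.

**Corollary 5.5.** *Under Hypothesis 5.4, no algorithm with error probability at most $1/3$ decides bisimilarity of two states in time $o((m+n)\log n)$. The same holds for computing the bisimilarity classes, and for computing a distinguishing formula or reporting that none exists.*

*Proof.* A system of size $s=m+n$ has $\log s=\Theta(\log n)$. Suppose that bisimilarity is decidable in time $o(s\log s)$, and reduce the error probability to $1/4$ by constantly many repetitions. By Corollary 5.3, we can then evaluate repetitive circuits in time $o(W)$, with error probability $1/4+O(1/N)$. This contradicts the hypothesis. The other two tasks decide bisimilarity as well. ∎

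Under the hypothesis, both the algorithm of [PT87] and the certificate construction of [WMS22] are therefore optimal on transition systems.

**Remark 5.6.**

1. The hypothesis concerns the cost of adaptivity. If the arguments of $\log N$ calls were known in advance, one could pack them into one word per position and perform all calls in a single pass over the terms. In a circuit, each call may depend on the result of the previous one. Refuting the hypothesis requires spending amortized subconstant time per term and call nonetheless, although the terms may have $\Omega(\log N)$ bits of entropy each.

2. The reduction nearly preserves density. For $k=1$, step (C2) creates no states for terms, so the system in Theorem 5.1 has only $O(N^{1+\varepsilon})$ states. For problems (1), (2) and (4) with $\ell=\lceil\log n\rceil$, we thus obtain systems with $O(m)$ transitions and $O(n^{1+\varepsilon})$ states, for any fixed $\varepsilon>0$.

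3. Bisimilarity of two states can be verified in linear time, by guessing a partition and checking its stability with bucket sort. An unconditional version of Corollary 5.5 would therefore separate deterministic from nondeterministic linear time on random access machines.

## 6. Other System Types

Lower bounds pass from a subfunctor to the ambient functor.

**Lemma 6.1.** *If $\alpha\colon G\to F$ is a natural transformation with injective components, then the coalgebras $c\colon C\to GC$ and $\alpha_C\cdot c\colon C\to FC$ have the same behavioural equivalence.*

*Proof.* For a quotient map $e\colon C\to D$, naturality gives $Fe\cdot\alpha_C\cdot c=\alpha_D\cdot Ge\cdot c$. As $\alpha_D$ is injective, the two coalgebras induce the same operation $(-)^+$. ∎

For a commutative monoid $K$, let $K^{(X)}$ be the set of finitely supported maps $X\to K$. Coalgebras for the functor $K^{(-)}$ are $K$-weighted transition systems.

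**Corollary 6.2.** *Corollary 5.5 holds for behavioural equivalence of labelled transition systems, of simple Segala systems, and of $K$-weighted systems whenever $K$ has a nonzero idempotent. It also holds for branching bisimilarity.*

*Proof.* Embed $\mathcal P_f$ by using one fixed label, Dirac distributions, and the idempotent as the weight of all transitions, respectively. These translations take linear time, and Lemma 6.1 applies. In the absence of silent transitions, branching bisimilarity is bisimilarity. ∎

This covers the tropical monoids. It also covers every finite commutative monoid that is not a group, since each element of a finite monoid has an idempotent positive multiple.

### 6.1. Cancellative Weights

Functors $K^{(-)}$ with $K$ cancellative admit simpler refinement steps and simpler certificates [WMS22]. In such systems, one successor cannot be hidden behind an equivalent one, so Section 4 does not apply. For finite groups, Section 3 alone still gives a superlinear bound.

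Let $p$ be a prime. We read a circuit *modulo $p$* by giving a row the value 1 iff its number of true terms is not divisible by $p$.

**Theorem 6.3.** *Fix $p$, $k$ and $\varepsilon>0$. Evaluating a wire of a circuit of width $k$, read modulo $p$, reduces in deterministic time*
$$O\!\left(M+\frac{W}{\log\log N}+N^{1+\varepsilon}\right)$$
*to behavioural equivalence of two states in a $\mathbb Z_p$-weighted system.*

*Proof.* Let $[x_1,\dots,x_r]$ now denote a state with successor structure $x_1+\dots+x_r\in\mathbb Z_p^{(C)}$, and give weight 1 to the transitions to sources. Fact (F1) holds in the form that states are equivalent if they assign the same total weight to every class.

Fact (F2) holds as well. The successors $[x]$ and $[x,y]$ of $\langle x,y\rangle$ have total weights 1 and 2, which differ in $\mathbb Z_p$. So the class of $\langle x,y\rangle$ determines the classes of both. The first determines the class of $x$, and the second then determines that of $y$ by subtraction. Lemmas 3.1 and 3.2 hold with the same proofs, which only replace successors by equivalent ones and permute them.

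Redefine the profile $\Pi(g)$ as the map that sends a history $h$ to the number, modulo $p$, of terms $t\in g$ with $h(t)=h$. Call a map $\Pi$ from histories to $\mathbb Z_p$ *true at $j$* if
$$\sum_{h\text{ true at }j}\Pi(h)\ne0.$$
In (C3) and (C4), let $\Pi$ range over all $p^{2^{kL}}$ such maps, and give $D_\Pi$ the successor structure $\sum_h\Pi(h)\cdot\rho_h$.

Steps (1) and (2) in the proof of Theorem 3.5 go through without any promise. In step (3), $r_{j,0}\not\sim r_{j,1}$ implies that no class contains states $\rho_h$ and $\rho_{h'}$ with $h$ true at $j$ and $h'$ not true at $j$. The class of $D_\Pi$ therefore determines the displayed sum, which is all that this step needs.

Finally, choose $L$ maximal with $p^{2^{kL}}\le N^{\varepsilon/2}$, so that $L=\Theta(\log\log N)$ for large $N$. Duplicate layers as in the proof of Theorem 5.1 until each is called at most $L$ times. Steps (C1), (C3) and (C4) take time $O(N^{1+\varepsilon})$, and step (C2) takes time $O(N+M+W/L)$. ∎

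For example, let $A$ be an $n\times n$ matrix over $\mathbb Z_2$ with $m\ge n^{1+\delta}$ nonzero entries, and let $\ell=\lceil\log n\rceil$. Deciding equivalence in $\mathbb Z_2$-weighted systems of size $s$ in time $o(s\log\log s)$ would allow computing any given entry of $A^\ell x$ in time $o(\ell m)$. Every nontrivial finite abelian group contains some $\mathbb Z_p$, so by Lemma 6.1, a version of Theorem 6.3 applies to each such group.

## 7. Conclusions and Further Work

We have shown that bisimilarity can reuse its transitions in logarithmically many adaptive evaluations of a Boolean operator, which is as much as the Paige–Tarjan bound permits. Removing the logarithmic factor from bisimilarity checking, by any method, would therefore also accelerate modal model checking, automaton acceptance and circuit simulation. Conversely, if one of these problems resists such an acceleration, then the known quasilinear algorithms for transition systems are optimal.

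The main open point is the status of Hypothesis 5.4. Better-known hypotheses have recently been refuted [AV26], and a faster algorithm for repetitive circuits would be of independent interest. By Corollary 5.3, such an algorithm is a prerequisite for beating the Paige–Tarjan bound.

The cancellative case is largely open as well. For finite groups, a gap remains between $\log\log n$ and $\log n$. For Markov chains and colour refinement, our method gives no superlinear bound, since successors can neither be hidden nor counted within a bounded range. For deterministic automata, equivalence of two states is decidable in almost linear time [HK71], so a logarithmic lower bound would have to concern minimization.
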